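\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\gcap}{\mathbin{\overset{\mathfrak{g}}{\cap}}}
\newcommand{\CC}{\mathcal{C}\gcap\mathcal{C}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\mathbf{w}}

\title{Esperet's conjecture fails for graphs of chordality two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{chordality} of a graph $G$ is the least number of chordal graphs on $V(G)$ whose intersection is $G$. A hereditary class is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number. Gy\'arf\'as asked whether the graphs of chordality at most two form a $\chi$-bounded class. They do not, but Chaniotis, Miraftab and Spirkl found two families of $\chi$-bounded subclasses, and for both of them the bounds are polynomial.

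We prove that, in general, the $\chi$-bounded subclasses of this class obey no common bound. For every $f\colon\mathbb{N}\to\mathbb{N}\cup\{\infty\}$ with $f(1)=1$ and $f(n)\geq 2n^2$ for $n\geq2$, there is a hereditary class of graphs of chordality at most two whose optimal $\chi$-bounding function is exactly $f$. Hence Esperet's conjecture, that every $\chi$-bounded class is polynomially $\chi$-bounded, is false already for intersections of two chordal graphs. This strengthens the theorem of Bria\'nski, Davies and Walczak, whose counterexamples have unbounded chordality. It also shows that the conjecture of Davies and Yuditsky on graphs of bounded boxicity becomes false when intervals are replaced by subtrees of trees.
\end{abstract}

\section{Introduction}
\label{sec:intro}

All graphs are finite and simple. We write $\mathbb{N}$ for the set of positive integers and $[k]$ for $\{1,\ldots,k\}$. The chromatic number and the clique number of a graph $G$ are denoted by $\chi(G)$ and $\omega(G)$, and $G[X]$ is the subgraph induced by $X\subseteq V(G)$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A class of graphs is \emph{hereditary} if it contains every graph isomorphic to an induced subgraph of one of its members.

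A graph is \emph{chordal} if it has no induced cycle of length four or more. By a theorem of Buneman \cite{Buneman}, Gavril \cite{Gavril} and Walter \cite{Walter}, a graph is chordal if and only if it is the intersection graph of a family of subtrees of a tree; such a tree is a \emph{representation tree} of the graph. The \emph{chordality} of $G$ \cite{MS} is the least $d$ for which there are $d$ chordal graphs on $V(G)$ whose edge sets have intersection $E(G)$. With interval graphs in place of chordal graphs, the same definition gives the \emph{boxicity} of $G$. As in \cite{CMS}, we write $\CC$ for the hereditary class of graphs of chordality at most two, and $\mathcal{C}\gcap\mathcal{I}$ for the class of intersections of a chordal graph with an interval graph.

The \emph{optimal $\chi$-bounding function} of a hereditary class $\mathcal{A}$ is
\[
\chi_{\mathcal{A}}(n):=\sup\{\chi(G): G\in\mathcal{A},\ \omega(G)=n\}.
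\]
The class is \emph{$\chi$-bounded} if this function never takes the value $\infty$, and \emph{polynomially $\chi$-bounded} if it is bounded above by a polynomial.

Asplund and Gr\"unbaum \cite{AG} showed that the graphs of boxicity at most two are polynomially $\chi$-bounded (see also \cite{CW}). This led Gy\'arf\'as \cite[Problem 5.7]{Gyarfas} to ask whether $\CC$ is $\chi$-bounded. Chaniotis, Miraftab and Spirkl \cite{CMS} pointed out that a theorem of Felsner, Joret, Micek, Trotter and Wiechert \cite{FJMTW} gives a negative answer, and they went on to study the $\chi$-bounded subclasses of $\CC$. They proved that $\chi=\mathcal{O}(\omega\log\omega)$ if both chordal graphs have representation trees of bounded path-width, and that $\chi=\mathcal{O}(\omega)$ if one of them has a representation tree of bounded radius. All these bounds are polynomial. Must a $\chi$-bounded subclass of $\CC$ always have a polynomial bound?

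Esperet \cite{Esperet} conjectured that every hereditary $\chi$-bounded class is polynomially $\chi$-bounded. Building on work of Carbonero, Hompe, Moore and Spirkl \cite{CHMS}, Bria\'nski, Davies and Walczak \cite{BDW} disproved this. They showed that every function $f$ with $f(1)=1$ and $f(n)\geq\binom{3n+1}{3}$ for $n\geq 2$ is the optimal $\chi$-bounding function of some hereditary class (see \cite{GIPSSTT} for related results). Chudnovsky, Cook, Davies and Oum \cite{CCDO} then asked in which classes the conjecture survives. They call a class \emph{Pollyanna} if all of its hereditary $\chi$-bounded subclasses are polynomially $\chi$-bounded. Davies and Yuditsky \cite{DY} proved that the graphs of boxicity at most $d$ with no induced copy of a fixed forest are polynomially $\chi$-bounded, and conjectured that the graphs of boxicity at most $d$ are Pollyanna for every $d$.

The graphs of \cite{BDW} say nothing about bounded chordality. When its chromatic number is large enough, their graph of clique number $n$ contains an induced complete $n$-partite graph with parts of size two. Any two non-edges of this subgraph span an induced four-cycle, so a chordal supergraph omits at most one of them, and the chordality is at least $n$. Our main result is that their conclusion nevertheless holds inside $\CC$.

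\begin{theorem}
\label{thm:functions}
Let $f\colon\mathbb{N}\to\mathbb{N}\cup\{\infty\}$ satisfy $f(1)=1$ and $f(n)\geq 2n^{2}$ for every $n\geq 2$. Then there is a hereditary class $\mathcal{A}\subseteq\CC$ such that $\chi_{\mathcal{A}}=f$.
\end{theorem}

Chordality two is best possible here, because chordal graphs are perfect. Taking $f$ finite and superpolynomial, we get the following.

\begin{corollary}
\label{cor:pollyanna}
The class of graphs of chordality at most $d$ is Pollyanna if and only if $d=1$. Moreover, if $H$ has chordality at least three (for example, if $H=K_{2,2,2}$), then the class of $H$-free graphs is not Pollyanna.
\end{corollary}

We deduce Theorem~\ref{thm:functions} from the next result.

\begin{theorem}
\label{thm:main}
For all $r,k\in\mathbb{N}$ there is a graph $G\in\CC$ with $\omega(G)\leq r+1$ and $\chi(G)\geq k$, such that every induced subgraph $H$ of $G$ with $\omega(H)\leq r$ satisfies $\chi(H)\leq 2\omega(H)^{2}$.
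\end{theorem}

In Section~\ref{sec:construction} we construct $G$, assuming a lemma about maps between trees, and we show that $G\in\CC$. The graph $G$ joins the comparable pairs at distance at most $r$ in a certain partial order. Call the edges that correspond to distance one \emph{short}. An induced subgraph of clique number $n\leq r$ splits into $n$ parts without short edges. In Section~\ref{sec:coloring} we prove that each such part is $2n$-colorable, and we derive both theorems. The reason is that every longer edge comes with a far larger number of potential short edges. A set which avoids all of these can only meet the construction in something very close to a forest. In Section~\ref{sec:placements} we prove the lemma about maps between trees, by a probabilistic argument.

Several ingredients come from earlier work. The recursion is a version of Tutte's construction \cite{Descartes}, and Davies \cite{Davies} showed how constructions of this kind can be realized by boxes. Joining the ends of unique directed paths according to their lengths is the idea of \cite{KT,CHMS,BDW}. Those papers use lengths modulo an integer; we use an interval of lengths, and so we need a different reason for the upper bound. Random constructions in which the degrees grow very rapidly from one part to the next, so that all subgraphs of some restricted kind are sparse, go back to Pyber, R\"odl and Szemer\'edi \cite{PRS}, and were applied to coloring by Janzer, Steiner and Sudakov \cite{JSS}. We remove bad configurations by the deletion method of Erd\H{o}s \cite{Erdos}.

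Our construction uses the branching of both representation trees. It does not settle the conjecture of Davies and Yuditsky, and it leaves open the following intermediate case.

\begin{problem}
Is the class $\mathcal{C}\gcap\mathcal{I}$ Pollyanna?
\end{problem}

\section{A construction of graphs of chordality two}
\label{sec:construction}

In this section we define the graph of Theorem~\ref{thm:main}, and we bound its clique number, its chromatic number and its chordality. We start with some terminology.

We call the vertices of trees \emph{nodes}. In a rooted tree, $x\preceq y$ means that $x$ lies on the path from the root to $y$; then $x$ is an \emph{ancestor} of $y$, and $y$ is a \emph{descendant} of $x$. We write $x\prec y$ if in addition $x\neq y$. The \emph{depth} of a node is its distance from the root, and the \emph{height} of the tree is the largest depth.

For a graph $F$, let $\cyc(F)$ be the least number of edges whose deletion turns $F$ into a forest. This is the number of edges outside any maximal spanning forest of $F$. A graph is \emph{$\eps$-sparse} if $\cyc(F)\leq\eps|E(F)|$ for each of its subgraphs $F$.

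\subsection{Slots and placements}
\label{sub:slots}

Let $T$ be a rooted tree, and let $z_1,\ldots,z_q$ be nodes of $T$, not necessarily distinct, listed in order of non-increasing depth. Given $m_1,\ldots,m_q\in\mathbb{N}$, we define a rooted tree $T^{+}$ as follows. For each $c\in[q]$ let $Q_c$ be a new path with $m_c$ nodes. We replace each node $z$ of $T$ by a path which starts at $z$, continues through the paths $Q_c$ with $z_c=z$ in decreasing order of $c$, and ends at a new node $z^{-}$. The children of $z$ in $T$ become the children of $z^{-}$. Finally, we give each node of $Q_c$ one new child, which is a leaf. These $m_c$ leaves form the set $A_c$, and the elements of $A_1\cup\cdots\cup A_q$ are called \emph{slots}.

A slot is \emph{under $c$} if it is a descendant of the deepest node of $Q_c$ and does not belong to $A_c$. The definition of $T^{+}$ gives the following.
\begin{enumerate}[label=(T\arabic*)]
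\item\label{T1} The order $\preceq$ on the nodes of $T$ is the same in $T$ and in $T^{+}$. For $z\in V(T)$ and $\alpha\in A_c$, we have $z\preceq\alpha$ if and only if $z\preceq z_c$.
\item\label{T2} A slot of $A_{p}$ is under $c$ if and only if either $z_c\prec z_{p}$, or $z_c=z_{p}$ and $p<c$. In both cases $p<c$.
\end{enumerate}

For $b,M\in\mathbb{N}$, let $U$ be the tree of all words of length at most $M$ over the alphabet $[b]$, rooted at the empty word, so that $\preceq$ is the prefix order. The words of length $M$ are called \emph{points}, and $S$ is the set of all points. A \emph{placement} is a map $\pi\colon V(T^{+})\to V(U)$ such that $\pi(x)$ is a point if and only if $x$ is a slot, and $\pi(x)\preceq\pi(y)$ if and only if $x\preceq y$. In particular, placements are injective.

The \emph{incidence graph} of a family $(\pi_i)_{i\in J}$ of placements is the bipartite graph with parts $J$ and $S$ in which $i$ is adjacent to $\pi_i(\beta)$ for every slot $\beta$. We denote this edge by $(i,\beta)$. Given sets $Z_1,\ldots,Z_q\subseteq S$, the edge $(i,\beta)$ is \emph{unguarded} if there exists $c\in[q]$ such that
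\begin{equation}
\label{eq:unguarded}
\beta\text{ is under }c,\qquad \pi_i(\beta)\in Z_c,\qquad\text{and}\qquad \pi_i(A_c)\cap Z_c=\emptyset .
\end{equation}

The main tool of the construction is the following lemma, which we prove in Section~\ref{sec:placements}.

\begin{lemma}
\label{lem:placements}
Let $T$ and $z_1,\ldots,z_q$ be as above, let $k\in\mathbb{N}$, and let $\eps>0$. Then there exist $m_1,\ldots,m_q,b,M\in\mathbb{N}$ and a finite family $(\pi_i)_{i\in J}$ of placements with the following properties.
\begin{enumerate}
\item For every map $S\to[k]$, there exist $i\in J$ and a color which appears on each of the sets $\pi_i(A_1),\ldots,\pi_i(A_q)$.
\item For all $Z_1,\ldots,Z_q\subseteq S$, the unguarded edges form an $\eps$-sparse subgraph of the incidence graph.
\end{enumerate}
\end{lemma}

\subsection{The graph \texorpdfstring{$G$}{G}}
\label{sub:graph}

Fix $r,k\in\mathbb{N}$ until the end of Section~\ref{sub:noshort}, and put
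\[
L:=10k(2r+1)\qquad\text{and}\qquad \eps:=\frac{1}{3L}.
\]
For $\ell\in[k]$ we define a digraph $D_\ell$ with integer weights on its arcs, a rooted tree $T_\ell$, and a map $\tau_\ell\colon V(D_\ell)\to V(T_\ell)$ such that $\tau_\ell(x)\prec\tau_\ell(y)$ for every arc $xy$. Both $D_1$ and $T_1$ have a single vertex.

Let $\ell\geq2$. List the pairs $(v,j)\in V(D_{\ell-1})\times\{0,\ldots,k-1\}$ in order of non-increasing depth of $\tau_{\ell-1}(v)$, in such a way that $(v,j')$ comes before $(v,j)$ whenever $j'<j$. We identify each pair with its position in the list, and we set $z_{(v,j)}:=\tau_{\ell-1}(v)$. Apply Lemma~\ref{lem:placements} to $T_{\ell-1}$, these nodes, $k$ and $\eps$. The digraph $D_\ell$ consists of the set $S$, one copy of $D_{\ell-1}$ for each $i\in J$, and the following arcs, where $v^i$ denotes the vertex $v$ of the $i$-th copy:
\begin{center}
for each $i\in J$, each pair $(v,j)$ and each $\alpha\in A_{(v,j)}$, an arc of weight $1-j$ from $v^{i}$ to $\pi_i(\alpha)$.
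\end{center}
Put $T_\ell:=U$, put $\tau_\ell(s):=s$ for $s\in S$, and put $\tau_\ell(v^i):=\pi_i(\tau_{\ell-1}(v))$. The condition on arcs holds by \ref{T1}. By \ref{T2} we also have the following.
\begin{enumerate}[label=(T\arabic*),start=3]
\item\label{T3} The slots of $A_{(x,j')}$ are under $(u,j)$ if $u\neq x$ and $D_{\ell-1}$ has a directed path from $u$ to $x$, and also if $u=x$ and $j'<j$.
\end{enumerate}

Let $D:=D_k$ and $\tau:=\tau_k$. We call $D$ the \emph{block of level $k$}. A block $K$ of level $\ell\geq2$ is a copy of $D_\ell$, and the copies $K^i$ $(i\in J)$ of $D_{\ell-1}$ in it are its \emph{sub-blocks}; they are blocks of level $\ell-1$. We write $S(K)$ for the set of vertices of $K$ which lie in no sub-block; for a block of level one, this is its only vertex. When $K$ is understood, we identify $S(K)$ with $S$ and each $K^i$ with $D_{\ell-1}$. The blocks form a rooted tree, the \emph{block tree}, in which the children of a block are its sub-blocks. For $v\in V(D)$, let $\sigma(v)$ be the unique block $K$ with $v\in S(K)$.

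Every arc $xy$ of $D$ satisfies $\sigma(y)\prec\sigma(x)$ and $\tau(x)\prec\tau(y)$. Hence $D$ is acyclic, and its directed paths have at most $k-1$ arcs. No arc enters a block from outside it. So a directed path from a vertex of $K^i$ to a vertex of $S(K)$ lies in $K^i$, except for its last vertex. Since a vertex of $S(K)$ has at most one in-neighbor in each $K^i$, it follows by induction that there is at most one directed path between any two vertices of $D$.

If there is a directed path from $u$ to $v$, let $w(u,v)$ be its total weight. We write $u>v$ if this path exists, $u\neq v$, and $w(x,v)\geq1$ for every vertex $x\neq v$ of the path. Two properties of this relation are immediate.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $u>v$ and $x\neq v$ lies on the path from $u$ to $v$, then $x>v$.
\item\label{P2} If $u>x$ and $x>v$, then $u>v$ and $w(u,v)=w(u,x)+w(x,v)$.
\end{enumerate}

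Let $G$ be the graph on $V(D)$ whose edges are the pairs $uv$ with $u>v$ and $w(u,v)\leq r$. Such an edge is \emph{short} if $w(u,v)=1$. In particular, every arc of weight one is a short edge.

\begin{lemma}
\label{lem:omega.chi}
We have $\omega(G)\leq r+1$ and $\chi(G)\geq k$.
\end{lemma}

\begin{proof}
A clique can be ordered as $v_0>v_1>\cdots>v_p$. By \ref{P2} we have $p\leq w(v_0,v_p)\leq r$.

We show by induction on $\ell$ that every block $K$ of level $\ell$ satisfies $\chi(G[V(K)])\geq\ell$. This is clear for $\ell=1$. Suppose that $\ell\geq2$ and that $G[V(K)]$ has a proper coloring with $\ell-1$ colors. By Lemma~\ref{lem:placements}(1), there exist $i\in J$ and a color which appears on $\pi_i(A_{(v,0)})$ for every $v$. The arcs from $v^i$ to this set have weight one, so every vertex of $K^i$ has a neighbor of this color. Thus $K^i$ is properly colored with $\ell-2$ colors, a contradiction.
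\end{proof}

\subsection{The graph \texorpdfstring{$G$}{G} has chordality at most two}
\label{sub:chordality}

We represent $G$ by subtrees of the block tree and of $T_k$.

\begin{lemma}
\label{lem:chordality}
We have $G\in\CC$.
\end{lemma}

\begin{proof}
The placements and the passage from $T$ to $T^{+}$ preserve both $\preceq$ and its negation. Hence, for two vertices of a block of level $\ell$, we may compare their images under $\tau$ by comparing their images under $\tau_\ell$.

\begin{claim}
\label{cl:opposite}
Let $u\neq y$ be vertices such that $\sigma(y)\preceq\sigma(u)$, and such that $\tau(u)$ and $\tau(y)$ are comparable. Then $\sigma(y)\prec\sigma(u)$ and $\tau(u)\prec\tau(y)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:opposite}]
The block $K:=\sigma(y)$ contains both vertices, so its level $\ell$ is at least two. The map $\tau_\ell$ sends the vertices of $S(K)$ to distinct points, and the other vertices of $K$ to shorter words. Distinct points are incomparable. So $u\notin S(K)$, and $\tau_\ell(u)$ is a proper prefix of $\tau_\ell(y)$.
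\end{proof}

\begin{claim}
\label{cl:between}
Let $P$ be a directed path from $x_0$ to $y$. If a vertex $u$ satisfies $\sigma(y)\preceq\sigma(u)\preceq\sigma(x_0)$ and $\tau(u)\preceq\tau(y)$, then $u$ lies on $P$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:between}]
We use induction on the length of $P$, and we may assume that $u\neq y$. By Claim~\ref{cl:opposite} we have $\sigma(y)\prec\sigma(u)$. So $u$ and $x_0$ lie in the same sub-block $K^i$ of $K:=\sigma(y)$. Let $xy$ be the last arc of $P$. Then $x$ lies in $K^i$, and $y=\pi_i(\alpha)$ for some $j$ and some $\alpha\in A_{(x,j)}$. Since $\tau(u)\preceq\tau(y)$, property \ref{T1} gives $\tau(u)\preceq\tau(x)$. We may assume that $u\neq x$.

The blocks $\sigma(u)$ and $\sigma(x)$ are ancestors of $\sigma(x_0)$, and hence they are comparable. If $\sigma(u)\preceq\sigma(x)$, then Claim~\ref{cl:opposite} gives $\tau(x)\prec\tau(u)$, which is false. Thus $\sigma(x)\preceq\sigma(u)$, and the induction hypothesis applies to $P-y$.
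\end{proof}

For each vertex $v$ we define two subtrees. Let $\Sigma_v$ be the smallest subtree of the block tree which contains $\sigma(v)$, and $\sigma(u)$ for every neighbor $u$ of $v$ with $u>v$. Let $\Theta_v$ be the smallest subtree of $T_k$ which contains $\tau(v)$, and $\tau(s)$ for every neighbor $s$ of $v$ with $v>s$. The nodes of least depth in these subtrees are $\sigma(v)$ and $\tau(v)$, respectively. The intersection graphs of the families $(\Sigma_v)$ and $(\Theta_v)$ are chordal, and we show that their intersection is $G$.

If $uy\in E(G)$ and $u>y$, then $\sigma(u)\in\Sigma_u\cap\Sigma_y$ and $\tau(y)\in\Theta_u\cap\Theta_y$. Conversely, let $u\neq y$ be such that $\Sigma_u$ meets $\Sigma_y$ and $\Theta_u$ meets $\Theta_y$. When two subtrees of a rooted tree meet, their nodes of least depth are comparable, and the deeper one belongs to both. By symmetry we may assume that $\sigma(y)\preceq\sigma(u)$. Claim~\ref{cl:opposite} then shows that
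\[
\sigma(y)\prec\sigma(u)\in\Sigma_y\qquad\text{and}\qquad\tau(u)\prec\tau(y)\in\Theta_u .
\]

By the first statement, $y$ has a neighbor $u'>y$ with $\sigma(u)\preceq\sigma(u')$. By Claim~\ref{cl:between}, the path from $u'$ to $y$ contains $u$. Hence $u>y$ by \ref{P1}.

By the second statement, $u$ has a neighbor $s$ with $u>s$ and $\tau(y)\preceq\tau(s)$. If $s=y$ we are done, so let $s\neq y$. The blocks $\sigma(s)$ and $\sigma(y)$ are ancestors of $\sigma(u)$, and hence they are comparable. We cannot have $\sigma(y)\preceq\sigma(s)$, since Claim~\ref{cl:opposite} would then give $\tau(s)\prec\tau(y)$. So $\sigma(s)\preceq\sigma(y)\preceq\sigma(u)$, and by Claim~\ref{cl:between} the path from $u$ to $s$ contains $y$. By \ref{P1} we have $w(y,s)\geq1$. Therefore $w(u,y)=w(u,s)-w(y,s)<r$, and $uy\in E(G)$.
\end{proof}

\section{Induced subgraphs of smaller clique number}
\label{sec:coloring}

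In this section we color the induced subgraphs of $G$ whose clique number is at most $r$, and we complete the proofs of the theorems of Section~\ref{sec:intro}. The main step is the following.

\begin{lemma}
\label{lem:noshort}
If $X\subseteq V(G)$ and $G[X]$ has no short edge, then $\chi(G[X])\leq2\omega(G[X])$.
\end{lemma}

\subsection{Sets without short edges}
\label{sub:noshort}

For $X\subseteq V(G)$, let $W(X)$ be the subdigraph of $D$ formed by $X$ and the directed paths from $u$ to $s$, for all edges $us$ of $G[X]$ with $u>s$. When we call a digraph $\eps$-sparse, or speak of its degrees, we refer to its underlying graph. We derive Lemma~\ref{lem:noshort} from the next two lemmas.

\begin{lemma}
\label{lem:sparse}
If $G[X]$ has no short edge, then $W(X)$ is $\eps$-sparse.
\end{lemma}

\begin{lemma}
\label{lem:height}
Let $W$ be an $\eps$-sparse subdigraph of $D$. Then there is a map $h\colon V(W)\to[0,2r+1)$ such that, for every arc $xy$ of $W$, the number $h(x)-h(y)$ is congruent modulo $2r+1$ to a real number within $\frac{1}{10k}$ of the weight of $xy$.
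\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:noshort} assuming Lemmas~\ref{lem:sparse} and~\ref{lem:height}]
Let $h$ be given by Lemma~\ref{lem:height} for $W(X)$. Let $X_1$ be the set of all $v\in X$ with $h(v)<r+\frac12$, and let $X_2:=X\setminus X_1$. Fix $a\in\{1,2\}$.

Let $us$ be an edge of $G[X_a]$ with $u>s$. The path from $u$ to $s$ lies in $W(X)$ and has fewer than $k$ arcs. So $h(u)-h(s)$ is congruent modulo $2r+1$ to a number within $\frac1{10}$ of $w(u,s)\in[r]$. Both this number and $h(u)-h(s)$ lie in the open interval $(-r-\frac12,r+\frac12)$, and hence they are equal. Thus $|h(u)-h(s)-w(u,s)|\leq\frac1{10}$.

Now let $ux$ and $xs$ be edges of $G[X_a]$ with $u>x>s$. By \ref{P2} we have $u>s$ and
\[
w(u,s)=w(u,x)+w(x,s)\leq h(u)-h(s)+\tfrac15<r+1 .
\]
As $w(u,s)$ is an integer, $us$ is an edge. Hence $G[X_a]$ is a comparability graph, and so $\chi(G[X_a])=\omega(G[X_a])$. Using disjoint sets of colors on $X_1$ and $X_2$ proves the lemma.
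\end{proof}

It remains to prove the two lemmas. The first is where we use the arcs of weight less than one.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $K$ be a block of level at least two. The arcs with head in $S(K)$ correspond bijectively to the edges of the incidence graph used to build $K$. Put $Y_0:=S(K)\cap X$. For $j\in[k-1]$, let $Y_j$ be the set of all $y\in S(K)$ for which some $s\in X$ satisfies $y>s$ and $w(y,s)=j$. For every pair $(v,j)$, put $Z_{(v,j)}:=Y_j$.

\begin{claim}
\label{cl:unguarded}
Every arc of $W(X)$ with head in $S(K)$ corresponds to an unguarded edge.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:unguarded}]
Let $xy$ be such an arc, and let $us$ be an edge of $G[X]$ such that $u>s$ and $xy$ lies on the path from $u$ to $s$. Let $xy$ correspond to $(i,\beta)$, where $\beta\in A_{(x,j')}$. Then $u$ and $x$ both lie in $K^i$. Put $j:=w(y,s)$. If $y=s$ then $j=0$, and otherwise $y>s$ by \ref{P1}. Since every arc has weight at most one, we have $j\leq k-1$. Thus $y\in Y_j$.

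We verify \eqref{eq:unguarded} with $c=(u,j)$. If $u=x$, then $w(u,s)=1-j'+j$, and this is at least two because $us$ is not short; so $j'<j$. Hence, by \ref{T3}, the slot $\beta$ is under $(u,j)$ whether or not $u=x$.

Suppose that $\pi_i(A_{(u,j)})$ contains a point $y'\in Y_j$. Then $uy'$ is an arc of weight $1-j$. If $j=0$, then $uy'$ is a short edge of $G[X]$. If $j\geq1$, choose $s'\in X$ with $y'>s'$ and $w(y',s')=j$. Then $u>s'$ and $w(u,s')=1$, so $us'$ is a short edge of $G[X]$. Both cases are impossible, and so \eqref{eq:unguarded} holds.
\end{proof}

Let $F$ be a subgraph of $W(X)$. For each block $K$ of level at least two, let $F_K$ be the set of arcs of $F$ with head in $S(K)$. These sets partition $E(F)$. By Claim~\ref{cl:unguarded} and Lemma~\ref{lem:placements}(2), we can delete at most $\eps|F_K|$ arcs of $F_K$ so that the rest corresponds to a forest in the incidence graph. Do this for every $K$.

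Suppose that a cycle remains in the underlying graph, and let $K$ be the smallest block that contains it. The cycle meets $S(K)$, because there are no arcs between distinct sub-blocks. After each sub-block of $K$ is contracted to a vertex, the arcs of the cycle that belong to $F_K$ form a nonempty subgraph of the incidence graph in which all degrees are even. This subgraph is not a forest, a contradiction. Hence $\cyc(F)\leq\eps|E(F)|$.
\end{proof}

The second lemma follows from a standard argument with long paths of vertices of degree two (compare \cite{GGH}).

\begin{proof}[Proof of Lemma~\ref{lem:height}]
We use induction on $|V(W)|$. If some vertex has degree at most one, we delete it, apply induction, and extend $h$ to it without error.

Next, suppose that the underlying graph has a path or a cycle $x_0x_1\ldots x_L$ with $L$ edges such that $x_1,\ldots,x_{L-1}$ have degree two in $W$. Delete these $L-1$ vertices and apply induction. The value $h(x_0)-h(x_L)$ differs from the signed sum of the weights along $x_0x_1\ldots x_L$, modulo $2r+1$, by at most $2r+1$. We extend $h$ by spreading this difference evenly over the $L$ edges. Each edge gets an error of at most $(2r+1)/L=\frac1{10k}$.

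Finally, suppose that $W$ has a vertex and that neither case applies. Let $F$ be a component. If $F$ is a cycle, then it has fewer than $L$ edges, and $\cyc(F)=1>\eps|E(F)|$. Otherwise $F$ is a subdivision of a connected multigraph, possibly with loops, of minimum degree at least three, in which each edge is replaced by fewer than $L$ edges. If this multigraph has $n_0$ vertices and $e_0$ edges, then $n_0\leq 2e_0/3$, and
\[
\cyc(F)=e_0-n_0+1>\frac{e_0}{3}>\frac{|E(F)|}{3L}=\eps|E(F)| .
\]
In both cases $W$ is not $\eps$-sparse, a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the graph of Section~\ref{sub:graph}. By Lemmas~\ref{lem:omega.chi} and~\ref{lem:chordality}, it suffices to color $G[X]$ when $n:=\omega(G[X])\leq r$. Define the \emph{rank} of $u\in X$ to be the largest $p$ for which there are $v_1>\cdots>v_p$ in $X$ such that $v_1=u$ and consecutive vertices are joined by short edges. By \ref{P2}, such a sequence with at most $r+1$ terms is a clique. Since $n+1\leq r+1$, every rank is at most $n$. The ends of a short edge have different ranks. So each of the at most $n$ rank classes is $2n$-colorable by Lemma~\ref{lem:noshort}, and $\chi(G[X])\leq 2n^2$.
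\end{proof}

We obtain Theorem~\ref{thm:functions} from this in the same way as in \cite{BDW}.

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
Let $n\geq2$ and $k$ be integers with $2n^2\leq k\leq f(n)$. Apply Theorem~\ref{thm:main} with $r=n-1$, and delete vertices one at a time until the chromatic number is exactly $k$. Call the resulting graph $G_{n,k}$. Since $k>2(n-1)^2$, we have $\omega(G_{n,k})=n$. Let $\mathcal{A}\subseteq\CC$ be the smallest hereditary class which contains all these graphs. Then $\chi_{\mathcal{A}}(1)=1$, and $\chi_{\mathcal{A}}(n)\geq f(n)$ for every $n\geq 2$.

Now let $H$ be an induced subgraph of some $G_{n,k}$, with $m:=\omega(H)\geq2$. If $m=n$, then $\chi(H)\leq k\leq f(m)$. If $m<n$, then $\chi(H)\leq 2m^2\leq f(m)$. Hence $\chi_{\mathcal{A}}=f$.
\end{proof}

\section{The existence of the placements}
\label{sec:placements}

In this section we prove Lemma~\ref{lem:placements}. We choose many independent random maps and discard a small fraction of them. The numbers $m_1,\ldots,m_q$ and $b$ are fixed in Section~\ref{sub:choice}; until then they are arbitrary.

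\subsection{A random map}
\label{sub:random}

Let $m:=\max_c m_c$, and let $M$ be $m$ plus the height of $T^{+}$. We define a random map $\pi\colon V(T^{+})\to V(U)$. Choose $t$ uniformly from $\{0,\ldots,m-1\}$, and send the root to a random word of length $t$. If $x$ has parent $x'$, obtain $\pi(x)$ by appending random letters to $\pi(x')$: one letter if $x$ is not a slot, and as many as are needed to reach length $M$ if $x$ is a slot. All letters are uniform and independent. Let $\mu$ be the distribution of $\pi$.

A node $x$ which is not a slot receives a word of length $t+\operatorname{depth}(x)<M$. If no two siblings receive the same first appended letter, then $\pi$ is a placement. Hence
\begin{equation}
\label{eq:placement}
\mathbb{P}(\pi\text{ is not a placement})\leq |V(T^{+})|^2/b .
\end{equation}
For each slot $\alpha$, the point $\pi(\alpha)$ is uniform in $S$ and independent of $t$. Moreover, $\mu$ is invariant under the automorphisms of the rooted tree $U$, and these act transitively on $S$.

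For $Z\subseteq S$ and a word $\bw$, let $d_Z(\bw)$ be the fraction of the points with prefix $\bw$ that belong to $Z$. The next lemma will give the first property in Lemma~\ref{lem:placements}.

\begin{lemma}
\label{lem:jensen}
For every $Z\subseteq S$ and every set $A$ of slots, we have $\mathbb{P}(\pi(A)\subseteq Z)\geq(|Z|/|S|)^{|A|}$.
\end{lemma}

\begin{proof}
For a node $x$ which is not a slot, let $A_x$ be the set of its descendants in $A$. We show by induction from the leaves that
\[
\mathbb{P}\big(\pi(A_x)\subseteq Z\mid\pi(x)=\bw\big)\geq d_Z(\bw)^{|A_x|}.
\]
Given $\pi(x)$, the branches at the children of $x$ are independent. A child in $A$ contributes the factor $d_Z(\bw)$, and any other slot contributes $1$. A child $x'$ which is not a slot contributes at least the mean of $d_Z(\bw')^{|A_{x'}|}$ over the children $\bw'$ of $\bw$. By convexity, this mean is at least $d_Z(\bw)^{|A_{x'}|}$. This proves the inequality. The lemma follows by taking $x$ to be the root and using convexity once more.
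\end{proof}

Let $h_c\geq1$ be the height of the subtree of $T^{+}$ formed by the deepest node of $Q_c$ and its descendants. By \ref{T2}, this height is determined once $m_1,\ldots,m_{c-1}$ are chosen. So we can make
\[
\varphi_c:=2h_c/\sqrt{m_c}
\]
as small as we like by choosing $m_c$ afterwards. The following lemma says that \eqref{eq:unguarded} is unlikely for every set, even if the image of one other slot is prescribed. The random shift $t$ is needed for this lemma.

\begin{lemma}
\label{lem:guard}
Let $\alpha$ and $\beta$ be distinct slots such that $\alpha\notin A_c$ and $\beta$ is under $c$. Then, for all $s\in S$ and $Z\subseteq S$,
\[
\mathbb{P}\big(\pi(\beta)\in Z\text{ and }\pi(A_c)\cap Z=\emptyset\ \big|\ \pi(\alpha)=s\big)\leq\varphi_c .
\]
\end{lemma}

\begin{proof}
We condition on $\pi(\alpha)=s$ throughout; then $t$ is still uniform. Let $z$ be the deepest common ancestor of $\alpha$ and $\beta$. Each node of $Q_c$ has exactly two children, one of which is in $A_c$, and so $z\notin V(Q_c)$. Since $z$ and the nodes of $Q_c$ are all ancestors of $\beta$, there are two cases.

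Suppose first that $z$ is a proper ancestor of all nodes of $Q_c$. Fix $t$. Then $\pi(z)$ is a fixed prefix of $s$, and $y:=\pi(\beta)$ is uniform among the points with prefix $\pi(z)$. Given $y$, the images of the nodes of $Q_c$ are fixed prefixes of $y$, and the images of the slots of $A_c$ are independent uniform extensions of these prefixes. Put $\theta:=1/\sqrt{m_c}$. Call $y$ \emph{thin} if some word $\bw$ with $\pi(z)\preceq\bw\preceq y$ has $d_Z(\bw)\leq\theta$. Grouping the thin points by the shortest such word, we see that $y$ is a thin point of $Z$ with probability at most $\theta$. If $y$ is not thin, then $\pi(A_c)$ misses $Z$ with probability at most $(1-\theta)^{m_c}\leq e^{-\sqrt{m_c}}\leq\theta$. So the probability in the lemma is at most $2\theta\leq\varphi_c$.

Suppose now that $z$ is a proper descendant of all nodes of $Q_c$. Let $a$ be the depth of the deepest node of $Q_c$, and let $a+d$ be the depth of $z$, so that $1\leq d\leq h_c$. Let $x_i$ be the value of $d_Z$ on the prefix of $s$ of length $i$. Given $t$, the images of $z$ and of the nodes of $Q_c$ are fixed prefixes of $s$. The images of $\beta$ and of the slots of $A_c$ are independent uniform extensions of these prefixes. So the probability in the lemma equals
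\[
\frac1m\sum_{t=0}^{m-1}x_{t+a+d}\prod_{j=0}^{m_c-1}(1-x_{t+a-j}).
\]
Let $\xi_0,\ldots,\xi_M$ be independent $\{0,1\}$-valued random variables with means $x_0,\ldots,x_M$. The $t$-th term of the sum is the probability of the event $E_t$ that $\xi_{t+a+d}=1$ and $\xi_{t+a-j}=0$ for all $0\leq j<m_c$. If $E_t$ and $E_{t'}$ both occur, then $t'-t\notin\{d,\ldots,d+m_c-1\}$. Hence, among any $m_c$ consecutive values of $t$, at most $d$ of the events occur. The sum is therefore at most $d\lceil m/m_c\rceil\leq 2dm/m_c$, and the probability is at most $2d/m_c\leq\varphi_c$.
\end{proof}

\subsection{Witnesses for the failure of sparsity}
\label{sub:witness}

Let $R\in\mathbb{N}$, let $N:=R|S|$, and let $\pi_1,\ldots,\pi_N$ be independent maps with distribution $\mu$. We cannot afford a union bound over the sets $Z_1,\ldots,Z_q$. Instead, we encode a failure of sparsity by a labeled tree. For $p\in[q]$ put
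\[
a_p:=m_1+\cdots+m_p\qquad\text{and}\qquad\lambda_p:=\frac{\eps}{3q^2a_p}.
\]

A \emph{plane tree} is a rooted tree with a linear order on the children of each node. Its \emph{preorder} is the order in which depth-first search first visits the nodes. For $1\leq p<c\leq q$, a \emph{$(p,c)$-shape of size $n\geq1$} consists of the following data.
\begin{itemize}
\item A plane tree $F$ with $n$ edges. Its nodes of even depth are \emph{point nodes}, and its nodes of odd depth are \emph{map nodes}.
\item A label from $A_1\cup\cdots\cup A_p$ on each edge, such that the edges at any one map node have distinct labels.
\item A set of \emph{flagged} point nodes.
\item A set of at least $\lambda_pn$ \emph{marked} map nodes. Each marked node $x$ comes with a slot $\beta_x\in A_p$ which is under $c$ and is not the label of an edge at $x$.
\item A subtree $F_x$ for each marked node $x$. Either (i) every $F_x$ consists of all nodes before $x$ in the preorder, or (ii) every $F_x$ consists of one child of $x$ and all descendants of this child.
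\end{itemize}
In both cases $F_x$ is connected, does not contain $x$, and contains a neighbor of $x$.

A \emph{realization} of the shape assigns distinct indices $i(x)\in[N]$ to the map nodes, and points $s(y)\in S$ to the point nodes, so that the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $x$ is a map node and the edge $xy$ has label $\alpha$, then $\pi_{i(x)}(\alpha)=s(y)$.
\item\label{R2} If $x$ is marked, then the set $Z^x:=\{s(y): y\in V(F_x)\text{ is flagged}\}$ contains $\pi_{i(x)}(\beta_x)$ and is disjoint from $\pi_{i(x)}(A_c)$.
\end{enumerate}

\begin{lemma}
\label{lem:witness}
Let $J\subseteq[N]$ be such that, for every $i\in J$, the map $\pi_i$ is a placement and $i$ is not used by any realization of any shape. Then $(\pi_i)_{i\in J}$ has the second property in Lemma~\ref{lem:placements}.
\end{lemma}

\begin{proof}
Suppose that the property fails for $Z_1,\ldots,Z_q$. Choose the least $p\in\{0,\ldots,q\}$ for which some graph $B$, formed by unguarded edges with slots in $A_1\cup\cdots\cup A_p$, satisfies $\cyc(B)>\frac{p\eps}{q}|E(B)|$. Such a $p$ exists, since $p=q$ qualifies, and clearly $p\geq1$. Passing to a component, we may assume that $B$ is connected.

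Let $B'$ be obtained from $B$ by deleting the edges with slots in $A_p$. By the choice of $p$, we have $\cyc(B')\leq\frac{(p-1)\eps}{q}|E(B)|$. Extend a maximal spanning forest of $B'$ to a spanning tree $F$ of $B$, and let $n:=|E(F)|$. The number of edges of $B$ outside $F$ with slots in $A_p$ is
\[
\cyc(B)-\cyc(B')>\frac{\eps}{q}|E(B)|\geq\frac{\eps n}{q}.
\]
Each of these edges satisfies \eqref{eq:unguarded} for some $c$, and $c>p$ by \ref{T2}. Each index is incident with at most $a_p$ of them. So there exist $c>p$ and at least $3\lambda_pn$ indices $i$, each incident with an edge $(i,\beta_i)\in E(B)\setminus E(F)$ such that $\beta_i\in A_p$ and \eqref{eq:unguarded} holds with this $c$. The point $y_i:=\pi_i(\beta_i)$ is a node of $F$.

Root $F$ at a point, and order the children of each node arbitrarily. For each of our indices $i$, the node $y_i$ is a descendant of $i$, or it comes before $i$ in the preorder, or it comes before $i$ in the preorder obtained by reversing all the orders on children. One of these three alternatives holds for at least $\lambda_pn$ of the indices; mark these. If it is the third alternative, reverse the orders. We can now choose the subtrees $F_i$, all according to (i) or all according to (ii), so that $F_i$ contains $y_i$.

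Label each edge $(i,\alpha)$ of $F$ by $\alpha$, and flag the points of $F$ which lie in $Z_c$. This defines a $(p,c)$-shape. For each marked $i$ we have $y_i\in Z^i\subseteq Z_c$, so \ref{R2} follows from \eqref{eq:unguarded}. Hence the shape has a realization with indices in $J$, a contradiction.
\end{proof}

Each marked node makes a realization less likely by a factor of $\varphi_c$.

\begin{lemma}
\label{lem:expectation}
If $\varphi_c\leq1$, then the expected number of realizations of a given $(p,c)$-shape of size $n$ is at most $NR^{n}\varphi_c^{\lambda_pn}$.
\end{lemma}

\begin{proof}
Let $F'$ be a subtree of $F$ with $g\geq0$ map nodes. An \emph{assignment} on $F'$ gives each map node a map $V(T^{+})\to V(U)$ and each point node a point, so that the equations \ref{R1} hold for the edges of $F'$. Let $\nu_{F'}$ give an assignment with maps $f_1,\ldots,f_g$ the weight $|S|^{g-1}\mu(f_1)\cdots\mu(f_g)$.

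This is a probability distribution, and it can be sampled starting from any node of $F'$. Give the first node a uniform point, or a map drawn from $\mu$, and move outwards. Each new map node gets a map drawn from $\mu$ conditioned on the one equation \ref{R1} that links it to the nodes already treated; this equation has probability $1/|S|$. Each new point node gets the point determined by \ref{R1}.

For a marked node $x$, let $E_x$ be the event that \ref{R2} holds at $x$. It depends only on the values at $x$ and on $F_x$.

\begin{claim}
\label{cl:product}
Let $Y$ be a set of marked nodes, and let $F'$ be a subtree which contains $x$ and $F_x$ for every $x\in Y$. Then $\nu_{F'}\big(\bigcap_{x\in Y}E_x\big)\leq\varphi_c^{|Y|}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:product}]
We use induction on $|Y|$; the case $Y=\emptyset$ is trivial. Let $x$ be the last node of $Y$ in the preorder in case (i), and the first one in case (ii). Then $x$ lies in none of the subtrees $F_{x'}$ with $x'\in Y$. Let $C_1,\ldots,C_e$ be the components of $F'-x$, where $C_1$ contains $F_x$. For each $x'\in Y\setminus\{x\}$, the node $x'$ and the subtree $F_{x'}$ lie in one component. Put $Y_j:=Y\cap V(C_j)$.

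Sample the assignment on $C_1$ first. By induction, the events $E_{x'}$ with $x'\in Y_1$ all hold with probability at most $\varphi_c^{|Y_1|}$. The set $Z^x$ is now determined.

Next, sample the map at $x$. It has distribution $\mu$ conditioned on the image of one slot $\alpha$, the label of the edge from $x$ to $C_1$. We have $\alpha\neq\beta_x$, and $\alpha\notin A_c$ because $p<c$. By Lemma~\ref{lem:guard}, the event $E_x$ has conditional probability at most $\varphi_c$.

Finally, sample the other components. They are conditionally independent, and $C_j$ has distribution $\nu_{C_j}$ conditioned on the point at one of its nodes. Both $\nu_{C_j}$ and the event $\bigcap_{x'\in Y_j}E_{x'}$ are invariant under the automorphisms of $U$, which act transitively on $S$. So this conditioning does not change the probability of the event, which is at most $\varphi_c^{|Y_j|}$ by induction. Multiplying these bounds proves the claim.
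\end{proof}

Let $F$ have $g$ map nodes, so that $1\leq g\leq n$. There are at most $N^g$ choices of distinct indices for them, and by \ref{R1} the indices determine the points. The maps with these indices are independent. So each choice gives a realization with probability $|S|^{1-g}\nu_F\big(\bigcap_xE_x\big)$, where $x$ ranges over the marked nodes. By Claim~\ref{cl:product}, the expected number of realizations is at most $N^g|S|^{1-g}\varphi_c^{\lambda_pn}=NR^{g-1}\varphi_c^{\lambda_pn}$.
\end{proof}

\subsection{Choosing the parameters}
\label{sub:choice}

We can now finish the proof.

\begin{proof}[Proof of Lemma~\ref{lem:placements}]
Put $\eta:=k^{-q}$ and $R:=\lceil 8(1+\ln k)/\eta\rceil$. Let $m_1:=1$. For $c=2,\ldots,q$ in turn, choose $m_c$ so large that
\begin{equation}
\label{eq:choice}
128\,a_p^3\,R\,\varphi_c^{\lambda_p}\leq\frac{\eta}{100q^2}\qquad\text{for every }p<c .
\end{equation}
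This is possible because $h_c$, $a_p$ and $\lambda_p$ are already determined, and it implies that $\varphi_c<1$. Then choose $b\geq 50|V(T^{+})|^2/\eta$. Let $M$, $N$ and $\pi_1,\ldots,\pi_N$ be as above. Let $J$ be the set of all $i\in[N]$ such that $\pi_i$ is a placement and $i$ is not used by any realization of any shape. By Lemma~\ref{lem:witness}, the family $(\pi_i)_{i\in J}$ has the second property.

We count the $(p,c)$-shapes of size $n$. There are at most $4^n$ plane trees, $a_p^n$ labelings and $2^{n+1}$ sets of flagged nodes, and there is a choice between (i) and (ii). Each of the at most $n$ map nodes is either unmarked, or marked with at most $a_p$ choices for $\beta_x$ and at most $a_p$ choices for $F_x$. So the number of shapes is at most
\[
4^n\cdot a_p^n\cdot 2^{n+2}\cdot(1+a_p^2)^n\leq(64a_p^3)^n .
\]
A realization uses at most $n\leq2^n$ indices. By Lemma~\ref{lem:expectation} and \eqref{eq:choice}, the expected number of indices that are used by some realization is at most
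\[
N\sum_{p<c}\ \sum_{n\geq1}\big(128\,a_p^3\,R\,\varphi_c^{\lambda_p}\big)^n\leq\frac{\eta N}{50}.
\]
Together with \eqref{eq:placement}, this gives $\mathbb{E}(N-|J|)\leq\eta N/25$. By Markov's inequality, $N-|J|<\eta N/2$ with probability at least $23/25$.

Let $A$ consist of one slot from each of $A_1,\ldots,A_q$. Fix a map $S\to[k]$, and let $Z$ be a largest color class. By Lemma~\ref{lem:jensen}, the number of indices $i\in[N]$ with $\pi_i(A)\subseteq Z$ is a binomial random variable with mean at least $\eta N$. By the Chernoff bound, it is smaller than $\eta N/2$ with probability at most $e^{-\eta N/8}\leq(ek)^{-|S|}$. There are $k^{|S|}$ maps $S\to[k]$. So, with probability at least $1-1/e$, each of them is constant on $\pi_i(A)$ for at least $\eta N/2$ indices $i$.

Since $2/25+1/e<1$, there is an outcome for which both events occur. For this outcome, every map $S\to[k]$ is constant on $\pi_i(A)$ for some $i\in J$. This gives the first property.
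\end{proof}

\end{document}
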